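\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem*{defn}{Definition}
\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\vp{\varphi}
\def\de{\delta}
\def\al{\alpha}
\def\la{\langle a\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{Singular limit of an Allen--Cahn equation with degenerate diffusion, past singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $u_t=\Delta\vp(u)+\e^{-2}f(u)$, where $f$ is bistable and balanced with respect to $\vp$, and $\vp$ is only continuous and nondecreasing. For $C^2$ initial data we prove that an interface is generated and then follows the level set flow by mean curvature through all singularities. The transition layer lies between the levels $\pm C\e^{1/3}$ of the level set function. Under a pointwise condition on $\vp$ at the three zeros of $f$, which allows porous medium and Stefan diffusions, it lies between the levels $\pm C\e$. An example shows that the latter bound can fail without this condition.
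\end{abstract}

\noindent MSC 2020: 35K57, 35K65, 35B25, 53E10.\\
Keywords: Allen--Cahn equation, degenerate diffusion, singular limit, level set flow.

\section{Introduction}

Solutions of the Allen--Cahn equation $u_t=\Delta u+\e^{-2}f(u)$ develop thin layers which move by mean curvature as $\e\downarrow0$. While the limit flow is smooth, the layers stay within distance $O(\e)$ of it \cite{AHM}. After singularities they follow the level set flow \cite{ESS,BSS,BS}.

This paper gives an $O(\e)$ estimate which survives singularities and also degeneracy of the diffusion. We consider
\[
(P^\e)\quad\begin{cases}
u_t=\Delta\vp(u)+\e^{-2}f(u)&\text{in }D\times\R^+,\\
\partial_\nu\vp(u)=0&\text{on }\partial D\times\R^+,\\
u(\cdot,0)=u_0&\text{in }D,
\end{cases}
\]
where $D$ is a smooth bounded domain or a flat torus of dimension $N\ge2$. The function $f\in C^2(\R)$ has exactly three zeros $\al_-<\al<\al_+$, with
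\begin{equation}\label{f}
f'(\al_\pm)<0<\mu:=f'(\al).
\end{equation}
Of $\vp$ we ask only that
\begin{equation}\label{phi}
\vp\text{ is continuous and nondecreasing},\qquad \vp(\al_-)<\vp(\al_+),\qquad\int_{\al_-}^{\al_+}f\,d\vp=0 .
\end{equation}
We take $u_0\in C^2(\overline D)$. If $D$ has a boundary, we assume that $u_0>\al$ on $\partial D$, and we extend $u_0$ to a $C^2$ function which exceeds $\al$ outside $D$ and is constant near infinity. We write $u^\e$ for the mild solution of $(P^\e)$ in $C([0,\infty);L^1(D))$.

The closest earlier work is that of El Kettani, Funaki, Hilhorst, Park and Sethuraman \cite{EFHPS}. They identified the limit motion and proved an $O(\e)$ estimate, assuming that $\vp\in C^4$, that $\inf\vp'>0$, that $\nabla u_0\ne0$ on a $C^{4+\nu}$ initial interface, and that the flow remains smooth. The anisotropic and stochastic extensions \cite{FP,XZ} also concern uniformly parabolic equations and smooth flows. For degenerate diffusion, fronts have been studied in a scaling which leads to a first order motion \cite{Fe,AH}, and slow motion has been studied in one dimension \cite{FLP}. Past singularities, the best estimate we know for general data is due to Alfaro, Droniou and Matano \cite{ADM}. For $\vp(u)=u$ they enclose the layer between two flows which start $O(\e|\ln\e|)$ away from the initial interface.

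We call $\vp$ \emph{regular} if there are $a_0\ge0$ and $\vartheta\in(0,1]$ such that, as $s\to0$,
\begin{equation}\label{R}
\vp(\al_\pm+s)=\vp(\al_\pm)+O(|s|),\qquad \vp(\al+s)=\vp(\al)+a_0s+O(|s|^{1+\vartheta}).
\end{equation}
This is a condition at three points only. It holds for every $C^{1,\vartheta}$ function, and so for $|u|^{m-1}u$ with $m\ge1$. It also holds for Stefan nonlinearities with no corner at $\al$, and for $0<m<1$ if $f(0)\neq0$. We set
\[
t^\e=\mu^{-1}\e^2|\ln\e|,\qquad
\de=\begin{cases}\e&\text{if $\vp$ is regular},\\ \e^{1/3}&\text{otherwise}.\end{cases}
\]
Our first result concerns the generation of the interface.

\begin{thm}\label{gen}
Assume \eqref{f} and \eqref{phi}, and let $\eta>0$. There is $M_0$ such that, for small $\e$ and almost every $x\in D$,
\[
|u^\e(x,t^\e)-\al_\pm|\le\eta\qquad\text{if}\quad\pm(u_0(x)-\al)\ge M_0\de .
\]
\end{thm}

The speed of the limit motion is the constant of \cite{EFHPS}, written with Stieltjes integrals:
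\[
W(s)=-\int_{\al_-}^sf\,d\vp,\qquad
\lambda_0=\int_{\al_-}^{\al_+}\sqrt W\,d\vp\Big/\int_{\al_-}^{\al_+}\sqrt W\,ds .
\]
By \eqref{phi}, $W(\al)>0$ and $\lambda_0>0$. Let $w$ be the viscosity solution \cite{CGG,ES} of
\[
(IP)\qquad w_t=\lambda_0|\nabla w|\operatorname{div}\frac{\nabla w}{|\nabla w|}\quad\text{in }\R^N\times\R^+,\qquad w(\cdot,0)=u_0-\al .
\]
If $D$ has a boundary, fix $T$ such that $\{w(\cdot,t)\le0\}\subset D$ for $t\le T$. On a torus or a convex domain every $T$ is allowed. Our main result is the following.

\begin{thm}\label{main}
Assume \eqref{f} and \eqref{phi}, and let $\eta>0$. There is $C$ such that, for small $\e$, all $t\in[t^\e,T]$ and almost every $x\in D$,
\[
u^\e(x,t)\in\begin{cases}
[\al_--\eta,\al_++\eta]&\text{in all cases},\\
[\al_+-\eta,\al_++\eta]&\text{if }w(x,t)\ge C\de,\\
[\al_--\eta,\al_-+\eta]&\text{if }w(x,t)\le-C\de .
\end{cases}
\]
\end{thm}

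Nothing is assumed about the singularities of $\Gamma_t=\{w(\cdot,t)=0\}$, about fattening, or about $\nabla u_0$. If $\nabla u_0\ne0$ on $\Gamma_0$ and $\Gamma_t$ is smooth up to time $T$, then the parallel surfaces at distance $re^{Ct}$ are barriers, so that $|w|\ge C^{-1}\min(\dist(x,\Gamma_t),1)$. Thus Theorem \ref{main} contains \cite[Theorem 1.2]{EFHPS}. For $\vp(u)=u$ it removes the logarithm from the enclosure in \cite{ADM}. The order $\e$ cannot be lowered, since it is already the width of the standing wave in that case.

One might hope for the order $\e$ under \eqref{phi} alone. This is false, even for Lipschitz and uniformly parabolic $\vp$.

\begin{thm}\label{ex}
Let $D$ be a torus, $\al=0$ and $\vp(s)=\max(s,2s)$, and let $f$ satisfy \eqref{f} and \eqref{phi}. Let $u_0$ be a smooth function of $x_1$ which equals $x_1$ near $0$. Then $w\equiv u_0$, and there is $\kappa>0$ such that, for small $\e$,
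\[
u^\e(x,t^\e)\ge\al\qquad\text{for}\quad-\kappa\e\sqrt{|\ln\e|}\le x_1\le0 .
\]
\end{thm}

\begin{rmk}
We do not claim that the exponent $1/3$ is optimal, and we do not determine how far the condition at $\al_\pm$ in \eqref{R} can be relaxed. Interfaces which meet $\partial D$ are not treated.
\end{rmk}

The barriers of \cite{EFHPS} use four derivatives of $\vp$ and of the interface, so we argue differently. In Section \ref{s2} we construct wave profiles and estimate them by an $L^1$ contraction, which needs no regularity of $\vp$. Section \ref{s3} proves Theorem \ref{gen}. In Section \ref{s4} we touch the solution with accelerating spherical waves. This yields a distance function which obeys the motion law up to an error $\de\,|\text{curvature}|^{5/2}$. We then show that such an error costs only $O(\de)$ in the level. That step is inspired by the noncollapsing estimates of Andrews \cite{An} and Andrews, Langford and McCoy \cite{ALM}, and by the convex envelope argument of Alvarez, Lasry and Lions \cite{ALL}. Section \ref{s5} proves Theorem \ref{ex}.

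\section{Wave profiles and the interface motion equation}\label{s2}

\subsection{Reductions}

After a dilation we may assume that $\lambda_0=1$. Comparison with the ordinary differential equation gives
\begin{equation}\label{top}
\al_--Ce^{-\nu t/\e^2}\le u^\e\le\al_++Ce^{-\nu t/\e^2}
\end{equation}
for some $\nu>0$. By the symmetry $u\mapsto-u$ it remains to prove the upper bounds $u^\e\le\al_-+\eta$, provided that we allow $u_0-\al$ to have either constant sign on $\partial D$. If $D$ has a boundary, we fix $d_0\in(0,1)$ and $T'>T$ such that $|w|\ge d_0$ for $t\le T'$ within distance $4d_0$ of $\R^N\setminus D$. On a torus we take $d_0=1$ and view functions as periodic on $\R^N$. We fix $S>\max(\al_+,\sup u_0)+2$.

Let $\vp_n$ be smooth, with $\vp_n'>0$ and $\vp_n\to\vp$ locally uniformly. For fixed $\e$, the corresponding classical solutions converge to $u^\e$ in $C([0,T];L^1)$. This is the standard continuous dependence on $\vp$ \cite{BC,BCS}, the reaction being a Lipschitz perturbation on the range of the solutions. It is therefore enough to treat $\vp_n$ for all large $n$, with constants independent of $n$ and $\e$. We take $n$ so large that $|\vp_n-\vp|\le\e^4$ on the relevant bounded range and $|\int\sqrt W(ds-d\vp_n)|\le\e^4$.

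From now on $\vp$ denotes $\vp_n$ and $u$ the classical solution, while $W$, $\de$ and the word regular refer to the original function. We put $W=0$ above $\al_+$. In the absence of a boundary, the constants depend on $u_0$ only through its $C^2$ norm.

\subsection{Estimates for the profiles}

Let $b\ge\e^2$ be small. Unless stated otherwise, $b=\e\de$. Put
\[
s_\pm=\al_\pm+b,\qquad I_-=[s_-,\al],\qquad I_+=(\al,s_+],\qquad I=I_-\cup I_+ .
\]
On $I_-$ let $F=f$ and $d(s)=s-\al_-$. On $I_+$ let $F=f+(1+\max_{[\al_-,S]}|f'|)b$ and $d(s)=\al_++2b-s$. Then $F\ge f$, and $|F|$ is comparable to $d$ away from $\al$. Let $\Lambda=1+\ln((\al_+-\al_-)/d)$ in the regular case, and $\Lambda=1$ otherwise.

For a function $g$ which is smooth on each of $\overline{I_\pm}$, define $P_g>0$ on each half of $I$, and $Z_g$ on $I$, by
\begin{equation}\label{ode}
P_g'=-\frac{F\vp'}{P_g}+g,\qquad P_g(s_\pm)=0,\qquad Z_g(s)=\int_\al^s\frac{d\vp}{P_g}.
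\end{equation}
The graph of $P_g$ consists of the two trajectories through $(s_\pm,0)$ of the nonsingular system $U_z=P/\vp'(U)$, $P_z=-F(U)+g(U)P/\vp'(U)$. In particular $Z_g$ is finite and depends differentiably on parameters. It is the inverse of a profile $U$ with $\vp(U)_z=P_g(U)$. We call $g$ \emph{admissible} if $P_g(\al-)>P_g(\al+)$, so that $U$ has a concave corner at the level $\al$.

\begin{lem}\label{prof}
Let $b$, $\|g\|_1$ and $\|\tilde g\|_1$ be small.
\begin{enumerate}[label=(\roman*)]
\item $\frac12\big(P_g(\al-)^2-P_g(\al+)^2\big)=\int_Ig\sqrt{2W}\,ds+O(b+\|g\|_1^2)$.
\item $|Z_0|\le Cb^{-1/2}$ and $|Z_g-Z_{\tilde g}|\le Cb^{-1}\|g-\tilde g\|_1$.
\item In the regular case, $P_0\le Cd$, the variation of $Z_0$ on each set $I_\pm\cap\{r\le d\le2r\}$ is at most $C$, and $|Z_0|\le C\Lambda$. Moreover $|g-\tilde g|\le k_1(1+\vp')+k_2d^{-1/8}$ implies $|Z_g-Z_{\tilde g}|\le C(k_1\Lambda+k_2d^{-1/8})$.
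\end{enumerate}
\end{lem}

\begin{proof}
For $s\in I_\pm$ let $J_s$ be the interval between $s$ and $s_\pm$. We have $(P_g-P_{\tilde g})'=-F(Z_g'-Z_{\tilde g}')+g-\tilde g$, and the differences $P_g-P_{\tilde g}$ and $Z_g'-Z_{\tilde g}'$ have opposite signs. Hence
\[
|P_g-P_{\tilde g}|(s)+\int_{J_s}|F|\,|Z_g'-Z_{\tilde g}'|\le\int_{J_s}|g-\tilde g| .
\]
Also $P_0^2=2\int_{J_s}|F|\,d\vp=2W+O(b)$. So $P_g\ge C^{-1}$ near $\al$, and elsewhere $P_g$ cannot return to zero because $F\neq0$. Integrating $(P_g^2/2)'=-F\vp'+gP_g$ gives (i).

For (ii) and (iii), a neighbourhood of $\al$ contributes $O(1)$ to $Z_0$ and $O(\|g-\tilde g\|_1)$ to $Z_g-Z_{\tilde g}$. Outside it, use $|F|Z_0'=|P_0'|$ and the last display. On a block $\{r\le d\le2r\}$ the variations of $Z_0$ and $Z_g-Z_{\tilde g}$ are at most
\[
\frac Cr\Big(r\int_{d\le2r}d\vp\Big)^{1/2}\qquad\text{and}\qquad\frac Cr\int_{d\le2r}|g-\tilde g| .
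\]
In the regular case $\int_{d\le2r}d\vp\le Cr$. Now sum over dyadic $r\ge b$.
\end{proof}

For $g=\e(V-H\vp')$, the main term in (i) vanishes to leading order exactly when $V=\lambda_0H$. The next lemma turns this into an inequality for the solution.

\subsection{Contact with a spherical wave}

\begin{lem}\label{contact}
Let $r(s,t)=X(t)+\e Z_{g(t)}(s)$, where $X$ and the admissible $g$ are $C^1$ in $t$. Suppose that $s\in I$, $s\le u(x,t)<s_+$ and $|x-c|=r(s,t)>0$. Suppose also that $u(x',t')\ge s'$ implies $|x'-c|\ge r(s',t')$ for all nearby $(x',t',s')$ with $t'\le t$ and $s'\in I$.

Then the level set $\{u(\cdot,t)=s\}$ is a $C^2$ hypersurface near $x$, tangent to the sphere centred at $c$. Its principal curvatures satisfy $\kappa_j\le1/|x-c|$, and with $H=\sum\kappa_j$,
\begin{equation}\label{cont}
-\e\,\partial_tr(s,t)\le g(s)+\e H\vp'(s).
\end{equation}
\end{lem}

\begin{proof}
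Since $r$ increases strictly in $s$, we have $u(x,t)=s$. Let $\bar u$ be the radial function which takes the value $s'$ at radius $r(s',t')$ and equals $s_-$ further inside. It touches $u$ from above at $(x,t)$.

The concave corner excludes $s=\al$. If $s=s_-$, then $\nabla u=0$ and $u_t\ge0$, and $D^2u\le0$ because $u\le s_-$ on the inner side. This contradicts $f(s_-)<0$.

In the remaining case $|\nabla\vp(u)|=P_g/\e>0$ and $u_t\ge-\partial_tr\,P_g/(\e\vp')$. The radial second derivative of $\vp(u)$ is at most $P_gP_g'/(\e^2\vp')$, and the tangential ones add up to $HP_g/\e$. The equation, \eqref{ode} and $f\le F$ give \eqref{cont}.
\end{proof}

\section{Generation of the interface}\label{s3}

In the variables $z=x/\e$ and $\tau=t/\e^2$ the equation reads
\begin{equation}\label{resc}
u_\tau=\Delta\vp(u)+f(u).
\end{equation}
We compare with radially nondecreasing solutions. Their point values are controlled by their averages, and averages can be estimated without differentiating $\vp$.

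\subsection{Comparison with the ordinary differential equation}

Let $Y(\tau,\zeta)$ solve $Y_\tau=f(Y)$, $Y(0,\zeta)=\zeta$. For bounded $\zeta$ we have \cite[Lemma 2]{EFHPS}
\begin{equation}\label{Y}
0<Y_\zeta\le Ce^{\mu\tau},\qquad|Y_{\zeta\zeta}|\le Ce^{\mu\tau}Y_\zeta .
\end{equation}

\begin{lem}\label{local}
Fix $\al_-<s_1<s_2<\al$ and let $\e^3\le\underline b\le\e$. Let $u\le S$ be continuous, and let it solve \eqref{resc} in $B_L$ wherever $u>\al_-+\underline b$.
\begin{enumerate}[label=(\roman*)]
\item If $u(\cdot,0)\le s$ in $B_L$, where $s\in[s_1,\al]$, then $u(0,\tau)\le Y(\tau,s)+CL^{-2}$ for $\tau\le1$.
\item If $u(\cdot,0)\le s_1$ in $B_L$, then $u(\cdot,\tau)\le s_2$ in $B_{L-C(1+\tau)}$.
\item If $u\le s_2$ in $B_L\times[0,\tau]$, then $u(0,\tau)\le\al_-+\frac32\underline b+C(e^{-\nu\tau}+L^{-2})$. In the regular case $L^{-2}$ can be replaced by $e^{-\nu L}$.
\end{enumerate}
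\end{lem}

\begin{proof}
(i) Let $\bar u$ solve \eqref{resc} in $B_L$ with boundary value $S$ and radially nondecreasing initial data equal to $s$ in $B_{L/2}$. By the maximum principle, $\max(u,Y)\le\bar u\le S$ and $\bar u$ stays radially nondecreasing. Take a smooth probability density $\psi$ supported in $B_{L/2}$ with $\|\Delta\psi\|_1\le CL^{-2}$. Then $m=\int\psi(\bar u-Y)$ satisfies $m(0)=0$, $m'\le Cm+CL^{-2}$ and $\bar u(0,\tau)-Y\le m$.

(ii) Iterate (i) with a large fixed radius, using $Y(1,s_1)<s_1$.

(iii) Let $\underline s=\al_-+\underline b$. There is $\nu_0>0$ with $f(s)\le-\nu_0(s-\underline s)$ on $[\underline s,s_2]$. Let $e^{-\nu_0\tau_1}=1/8$, and suppose that $u\le\underline s+r\le s_2$ in $B_{L'}\times[0,\tau_1]$. We repeat the argument with this linear reaction and with initial and boundary value $\underline s+r$. This gives
\[
u(0,\tau_1)-\underline s\le r/8+CL'^{-2}\big(\vp(\underline s+r)-\vp(\underline s)\big).
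\]
Iterate on nested cylinders, with $L'=2^{-j}L$ at the $j$-th step from the end. In the regular case use instead a fixed $L'$ for which the last term is at most $(r+\underline b)/8$.
\end{proof}

\subsection{Escape from the unstable state}

For a large fixed $K_0$ and every $y$,
\begin{equation}\label{parab}
u_0(x)\le u_0(y)+K_0\big(|x-c|^2-|y-c|^2\big),\qquad c=y-\frac{\nabla u_0(y)}{2K_0},\qquad|y-c|\le\frac{d_0}{16}.
\end{equation}

\begin{lem}\label{escape}
There is $s_1\in(\al_-,\al)$ with the following property. For every $L$ there are $M$ and $t_0=t_0(\e)\ge t^\e/2$ such that $L\e^2\le t^\e-t_0\le M\e\de$, and $u(y,t_0)\le s_1$ whenever $u_0(y)\le\al-M\de$ and $\dist(y,\R^N\setminus D)\ge d_0/2$.
\end{lem}

\begin{proof}
Normalize $\al=\vp(\al)=0$. Suppose first that $\de=\e^{1/3}$. Choose $s_1$ so that $Y(1,s)\le e^{4\mu/5}s$ on $[s_1,0]$. By Lemma \ref{local}(i) with radius $1/\de$, a bound $u\le s\in[s_1,-\de]$ improves to $u\le e^{3\mu/4}s$ in unit time. After $\lceil|\ln\e|/(2\mu)\rceil$ steps we have $u\le s_1$, and the distance lost in $x$ is $o(\de)$. So $M=2$ will do.

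Now let $\vp$ be regular. In the right side of \eqref{parab} replace $u_0(y)$ by $-M\e$, and truncate it smoothly and monotonically at height $S$. Write the result as $\e v_0(z)$, with $z=(x-c)/\e$. Then $|\nabla v_0|\le C$ and $|D^2v_0|\le C\e$. For $K_0$ large, $\e v_0=S$ when $|x-c|\ge d_0/8$. The solution $\bar u$ in $\{|x-c|<d_0/4\}$ with these initial data and boundary value $S$ is radially nondecreasing and dominates $u$. Put
\[
\Sigma(z,\tau)=\e e^{\mu\tau}\big(M+|v_0(z)|\big).
\]
For $|z|\le2$, \eqref{Y} gives $\bar u\ge Y(\tau,\e v_0(0))\ge-C_0\Sigma$, with $C_0\ge1$. We claim that, for suitable $p\geq3$ and $K$, and all large $M$,
\begin{equation}\label{boot}
|\bar u|<2C_0\Sigma+(K\Sigma)^p\qquad\text{for }\tau\le\mu^{-1}|\ln\e| .
\end{equation}

Assume that \eqref{boot} holds before time $\tau$. The constants $C$ below do not depend on $p$, $K$ or $M$. By \eqref{R}, $\bar u_\tau=a_0\Delta\bar u+\mu\bar u+\Delta R_1+R_2$, where
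\[
|R_i|\le C\min(|\bar u|,|\bar u|^{1+\vartheta})+C\e^4\le C\big(\Sigma^{1+\vartheta}+(K\Sigma)^p\big).
\]
Let $\psi$ be a smooth probability density in $B_1$, and $\psi_r=e^{a_0r\Delta}\psi$. If $M\ge Cp$, then
\[
\frac{\Sigma(z+z',\tau-r)}{\Sigma(z,\tau)}\le e^{-\mu r}\Big(1+\frac{C|z'|}M\Big),\qquad
\int(\psi_r+|\Delta\psi_r|)\Big(1+\frac{C|z'|}M\Big)^pdz'\le Ce^{\mu\vartheta r/2}.
\]
We apply Duhamel's formula to $\psi*\bar u$. Points with $\Sigma\le1$ satisfy $|x-c|\le d_0/8$, so that a cutoff near $|x-c|=d_0/4$ produces errors there which are smaller than any power of $\e$. By monotonicity, $\bar u(z)$ lies between the values of $\psi*\bar u$ at $z\pm2z/|z|$; for $|z|<2$ we keep only the upper bound. With this proviso we obtain, where $\Sigma\le1$,
\begin{equation}\label{duh}
|\bar u-\e e^{\mu\tau}v_0|\le C\big(\Sigma/M+\Sigma^{1+\vartheta}+p^{-1}(K\Sigma)^p\big).
\end{equation}
Choose $p\ge2C$, $M\ge16C$, and $\Sigma_0\le1$ with $C\Sigma_0^\vartheta\le1/16$. Then \eqref{boot} holds at time $\tau$ where $\Sigma\le\Sigma_0$. It holds trivially elsewhere if $K\Sigma_0\ge1+\sup|\bar u|$. By continuity the claim follows, and with it \eqref{duh}.

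Fix $\Sigma_1\le\Sigma_0$ with $(K\Sigma_1)^p\le\Sigma_1/4$. At the point $y$ we have $v_0=-M$. There $\Sigma=\Sigma_1$ at the time $t_0=t^\e-\e^2\mu^{-1}\ln(2M/\Sigma_1)$, and \eqref{duh} gives $u(y,t_0)\le-\Sigma_1/4$. This level does not depend on $M$.
\end{proof}

\subsection{Proof of Theorem \ref{gen}}

If $u_0<\al$ on $\partial D$, we increase $s_1$ so that $s_1\ge\al-d_0$. For the rest of the paper we fix $s_1$ and $s_2=(s_1+\al)/2$.

Let $u_0(y)\le\al-M_0\de$ with $M_0$ large, and $\dist(y,\partial D)\ge d_0$. Lemmas \ref{escape} and \ref{local}(ii) give $u\le s_2$ in $B(y,L\e)\times[t_0,t^\e]$. For $L=L(\eta)$ large, Lemma \ref{local}(iii) gives $u(y,t^\e)\le\al_-+\eta$.

It remains to consider points near $\partial D$ when $u_0<\al$ there. Let $\mathcal S=\{x\in D:d_0\le\dist(x,\partial D)\le3d_0\}$. If $u\le s_2$ in $\mathcal S\times[0,T_1]$, then
\begin{equation}\label{collar}
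u\le\al_-+\tfrac14\e\de+Ce^{-\nu t/\e^2}\qquad\text{for }\dist(x,\partial D)\le2d_0,\ t\le T_1 .
\end{equation}
Indeed, Lemma \ref{local}(iii) gives this on $\{\dist(x,\partial D)=2d_0\}$, and for small $\nu$ the minimum of $s_2$ and the right side is a supersolution. By Lemma \ref{local}(ii) we may take $T_1=t^\e$. \qed

\section{Propagation of the interface}\label{s4}

Until Step 3 of Section \ref{s44} we work without boundary, on a torus or on $\R^N$. Sections \ref{s41} and \ref{s42} use the equation only at points where $u>\al_-+\e\de/2$ which lie within distance $\sqrt\de$ of the ball under consideration. This will let us include the boundary later.

\subsection{Super-solutions in a ball}\label{s41}

\begin{lem}\label{ball}
There is $C$ with the following property. Let $t^\e/2\le t'\le t\le t'+1$, $R\ge\sqrt\de/2$ and $r:=C(\de+(t-t')/R)\le R/4$. If $u(\cdot,t')\le s_1$ in $B(c,R)$, then $u(\cdot,t)\le s_2$ in $B(c,R-r)$. If also $t\ge t'+\de^{5/3}$, then
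\begin{equation}\label{tail}
u(x,t)\ge s\in I\quad\Longrightarrow\quad|x-c|\ge R-r+\e Z_0(s).
\end{equation}
\end{lem}

\begin{proof}
We rescale around $(c,t')$. As in Fife and McLeod \cite{FM}, we use a decaying parameter $q=q_0e^{-\nu_1(\tau-\tau_0)}$. For $\tau\ge\tau_0$ let $h=2N\e/R$ and
\[
g=K(q+h+b)-qd^{-1/8}-h\vp',\qquad X(\tau)=\frac R\e-X_0-K\int_{\tau_0}^\tau(q+h+b).
\]
By Lemma \ref{prof}(i), $g$ is admissible if $K$ is large and then $q_0$ is small. We may also assume that $K(q+h+b)\le1$. By Lemma \ref{local}(ii), $u\le s_2$ in $B_{R/\e-C(1+\tau_0)}\times[0,\tau_0]$. We show that, as long as $X\ge3R/(4\e)$,
\begin{equation}\label{claim}
u(z,\tau)\ge s\in I,\quad s\ge\al_-+q^{16}\quad\Longrightarrow\quad|z|>X(\tau)+Z_g(s).
\end{equation}

\emph{The case $\de=\e^{1/3}$.} Take $q_0=0$, $\tau_0=\ln^2\e$ and $X_0=Cb^{-1/2}=C\de/\e$. Lemma \ref{prof}(ii) gives $|Z_g|\le C\de/\e$, and Lemma \ref{local}(iii) gives \eqref{claim} at time $\tau_0$. At a first failure, Lemma \ref{contact} applies with $\e H<h$, and \eqref{cont} is false. This proves \eqref{claim}, and with it the lemma.

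\emph{The regular case.} Let $b\ge\e^2$ be any small number such that $u<\al_++b$ for $\tau\ge0$. By Lemma \ref{prof}(iii), $|Z_g|\le C\e^{-1/4}\le R/(4\e)$. For small $\nu_1$ we also have $|\partial_\tau Z_g|\le qd^{-1/8}$ and $16\nu_1\le\nu$.

We need two more bounds. On $I_-$ we have $g\le1$, and so $P_g\le P_0+d\le Cd$. Integrating $|F|Z_g'=P_g'-g$ over $\{q^{16}\le d\le2q^{16}\}$ yields
\begin{equation}\label{depth}
Z_g(\al_-+q^{16})\le C-(Cq)^{-1}\qquad\text{if }q^{16}\ge b .
\end{equation}
On $I_+\cap\{d\le(q_0/2)^8\}$ we have $-g\ge q_0d^{-1/8}/2$ at time $\tau_0$. There $P_g\ge P_0$, and $P_g\ge q_0d^{7/8}/C$ if $d\ge2b$. Summing over dyadic blocks gives $Z_g(s_+)\le C(q_0)$ at time $\tau_0$. Hence, by Lemma \ref{local}(iii), \eqref{claim} holds at time $\tau_0$ if $\tau_0$ and then $X_0$ are large constants.

A first failure of \eqref{claim} at a level $s>\al_-+q^{16}$ contradicts Lemma \ref{contact} as before. Suppose that it occurs at $(z,\tau)$ with $s=\al_-+q^{16}\ge s_-$. By \eqref{depth}, and \eqref{claim} at the level $s_1$, we have $u\le s_2$ in $B(z,(Cq)^{-1})\times[0,\tau]$. Lemma \ref{local}(iii), with $\underline b=\e^2/2$, gives
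\[
u(z,\tau)-\al_-\le\tfrac34b+Ce^{-\nu\tau}+Ce^{-\nu/(Cq)}<q^{16}
\]
if $q_0$ is small and $\tau_0$ is large. This contradiction proves \eqref{claim}.

By \eqref{top} we may first take $b=\e^\gamma$ for some $\gamma>0$. Up to $\tau=\ln^2\e$ the function $X$ decreases by $O(1)$, and at that time $u<\al_++\e^2$. We then restart with $b=\e^2$. For $t\ge t'+\de^{5/3}$ we have $q\le\e$, and $|Z_g-Z_0|\le1$ by Lemma \ref{prof}(iii). The lemma follows.
\end{proof}

\subsection{A modified distance function}\label{s42}

Let $\Phi_r(x)=x/(1-rx)$, which we also apply to symmetric matrices. It transports curvatures between parallel surfaces, and it increases with $r$. Matrix norms are Hilbert--Schmidt norms.

\begin{defn}
A \emph{$\de$-distance} with constant $C_*\ge1$ is a function
\[
\rho(c,t)=\min\{|x-c|+p:(x,p,t)\in\mathcal Y\}\in(-\infty,\infty],
\]
where $\mathcal Y$ is closed and $|p|\le\sqrt\de/2$ on $\mathcal Y$, with the following properties.
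\begin{enumerate}[label=(D\arabic*)]
\item There are closed sets $X_t$ such that $\rho\le\dist(c,X_t)$, and $\rho\ge\dist(c,X_t)-C_*\de$ if $\dist(c,X_t)\ge\sqrt\de$.
\item If $t_n\uparrow t$ and $\rho(c,t_n)\ge R\in[3\sqrt\de,4]$, then $\rho(c,t)\ge R$.
\item Let $\rho=\rho(c,t)\in[\sqrt\de,4]$, let $(x,p)$ be a minimizer, and let $n=(x-c)/|x-c|$. There are $v\in\R$ and a symmetric matrix $M<1/\rho$ with $Mn=0$ such that, for $h\ge0$,
\[
\rho(c+\gamma,t-h)\le\rho-vh-n\cdot\gamma+\tfrac12M\gamma\cdot\gamma+o(h+|\gamma|^2).
\]
Moreover, either $v\ge\de^{-2/3}$, or $Q=\Phi_\rho(M)$ satisfies
\begin{equation}\label{law}
|Q|\le C_*(v_++1/\rho),\qquad v>\tr Q-C_*\de|Q|^{5/2}.
\end{equation}
\end{enumerate}
\end{defn}

Such a function is lower semicontinuous, and $1$-Lipschitz in $c$. It is also a $\de'$-distance for every $\de'>\de$.

\begin{lem}\label{distance}
There are $\theta_0,\theta_3$, with $-\theta_0$ and $\theta_3$ positive and comparable to $\de$, and a $\de$-distance on $[\de-\theta_0,T]$, with $C_*$ independent of $\e$, for which
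\[
X_t=\{x:u(x,t+\theta)\ge s_1\text{ for some }\theta\in[\theta_0,\theta_3]\}.
\]
\end{lem}

\begin{proof}
The correct profile depends on the unknown speed of the interface. We use a wave whose speed $a$ runs through all relevant values, so that the time of contact selects the profile.

\emph{Step 1: the profiles.} Put $a_*=\de^{-2/3}$, $\la=(1+a^2)^{1/2}$ and $E=\de\la^{9/4}$. For $|a|\le2a_*$ let
\[
g_a=\e\big[a-A_1E\Lambda-(a+A_1E\Lambda^5-A_2E)\vp'\big].
\]
We have $E/\la+|E'|\le C\de^{1/6}$. So, for fixed $A_1,A_2$ and small $\e$, both $|g_a|/\la$ and $|\partial_ag_a|$ are at most $2\e(1+\vp')$. In either case for $\de$, Lemma \ref{prof} gives
\[
\e|Z_0|\le C\de\Lambda,\qquad\e|Z_{g_a}-Z_0|\le\de,\qquad\e|\partial_aZ_{g_a}|\le\tfrac12A_1\de^2\Lambda,
\]
where the last inequality fixes $A_1$. Since $\lambda_0=1$ and $\Lambda^5\sqrt W$ is bounded,
\[
\int_Ig_a\sqrt{2W}\ge(A_2/C-CA_1)\e E-C\e|a|\sqrt b .
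\]
Also $\e|a|\sqrt b+b+\|g_a\|_1^2\le C\e E$. So $g_a$ is admissible for large $A_2$.

\emph{Step 2: the definition.} Let $a(\theta)$ solve $a'=E/\de^2$, $a(0)=0$, between the times $\theta_2<0<\theta_3$ at which $a=\mp a_*$. Continue it to the left as a $C^1$ function with $0\le a'\le E/\de^2$ and $a=-2a_*$ for $\theta\le\theta_2-\de^{5/3}$. Put
\[
\theta_1=\theta_2-K_1\de^{5/3},\qquad\theta_0=\theta_1-\de^{5/3},\qquad k(\theta)=\int_0^\theta a,\qquad Z(s,\theta)=Z_{g_{a(\theta)}}(s).
\]
Since $\int\la^{-5/4}da<\infty$, the numbers $|\theta_2|$, $\theta_3$, $k(\theta_2)$ and $k(\theta_3)$ are comparable to $\de$. Consider pairs $(x,p^\circ)$ of two kinds:
\begin{align*}
p^\circ&=k(\theta)-\e Z(s,\theta),&&\theta\in[\theta_1,\theta_3],\quad u(x,t+\theta)\ge s\in I;\\
p^\circ&=k(\theta_2)-\e Z(s_1,\theta_2)+a_*(\theta_2-\theta),&&\theta\in[\theta_0,\theta_2],\quad u(x,t+\theta)\ge s_1 .
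\end{align*}
Let $\rho^\circ=\min(|x-c|+p^\circ)$, and define $\rho$ with $p=p^\circ-K_2\de(1+T-t)$. We take $K_1$ large, and then $K_2$ large. In particular $p<0$ for all pairs with level $s_1$, which gives the upper bound in (D1). The lower bound is clear for pairs of the second kind. For the first kind it follows from \eqref{tail}, started at time $t+\theta-\de^{5/3}$.

\emph{Step 3: proof of \textup{(D3)}.} For a minimizer of the second kind with $\theta<\theta_2$, keep $x$ and $t+\theta$ fixed. This gives the expansion with $v\ge a_*$ and $M=|x-c|^{-1}<1/\rho$ on $n^\perp$. If $\theta=\theta_2$, the pair is also of the first kind.

Consider a minimizer of the first kind. The pairs with $\theta=\theta_0$ show that $u(\cdot,t+\theta_0)<s_1$ in $B(c,\rho^\circ-(K_1+C)\de)$. If $\theta=\theta_1$, then \eqref{tail} and $k(\theta_1)\ge(2K_1-1)\de$ give $|x-c|+p^\circ\ge\rho^\circ+(K_1-C)\de$, with $C$ independent of $K_1$. Hence $\theta>\theta_1$.

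So Lemma \ref{contact} applies with $r(s,t+\theta)=\rho^\circ-k(\theta)+\e Z(s,\theta)$. The speed $\hat a=a-\e\partial_\theta Z$ satisfies $|\hat a-a|\le A_1E\Lambda/2$, and \eqref{cont} yields
\begin{equation}\label{H}
H\ge a+A_1E\Lambda^5-A_2E\ge\hat a+\tfrac12A_1\de\Lambda^5-A_2E .
\end{equation}
In particular $H\ge a-\la/4$, and also $|\hat a-a|\le\la/4$. As $\kappa_j\le2/\rho$, it follows that $\theta<\theta_3$ and that
\[
|\kappa_j|\le C(\max(-a,0)+1/\rho)\le Ca_* .
\]
We now keep $s$ and $t+\theta$ fixed, and let $x$ move on the level surface. This gives the expansion with $v=K_2\de-\hat a$ and with the matrix $M$ for which $\Phi_{|x-c|}(M)$ has the eigenvalues $\de-\kappa_j$ on $n^\perp$. (The term $\de$ keeps $M$ finite.)

The three lengths $|x-c|$, $\rho^\circ$ and $\rho$ differ by $O(\de\Lambda)$, and $\de\Lambda a_*\to0$. Hence $M<1/\rho$, the three corresponding matrices $\Phi_r(M)$ have comparable norms, and the first part of \eqref{law} holds. By $\rho\le\rho^\circ$, \eqref{H} and Young's inequality,
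\[
\tr Q\le\tr\Phi_{\rho^\circ}(M)\le-H+N\de+C\de\Lambda|Q|^2\le-\hat a+C\de|Q|^{5/2}+C\de\la^{9/4},
\]
with $C$ independent of $K_2$. If $\la\le8N(1+|Q|)$, this gives the second part of \eqref{law} for large $K_2$. Otherwise $H\ge a-\la/4$ forces $a<0$, and then $v\ge\la/2>\tr Q$.

\emph{Step 4: proof of \textup{(D2)}.} The ball $B(c,2\sqrt\de)$ misses every $X_{t_n}$, and $u(\cdot,t_n+\theta_3)<s_-$ in it. So it misses $X_t$, and $\rho(c,t)\ge\sqrt\de$ by (D1). The expansion in (D3) now excludes $\rho(c,t)<R$.
\end{proof}

\subsection{Comparison of two distance functions}

Let $\beta$ be small and $K$ large. Put $\varpi=K\de$, $\ell_0=\varpi^{2/3}$ and $N_*=210N$. For $\ell,\omega\in[0,1]$ define $t_\omega=t-\omega\varpi/N_*$ and
\begin{align*}
G_\omega(\ell)&=\ell^2+\varpi\big[2-\omega+\beta\ell+\beta(1-\omega)(\ell+\ell_0)^{1/2}\big],\\
\sigma_\omega(\ell)&=\tfrac12G_\omega'(\ell)-\ell=\beta\varpi\big[\tfrac12+\tfrac14(1-\omega)(\ell+\ell_0)^{-1/2}\big].
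\end{align*}
For $\beta\le1/4$ we have $\varpi\le G_\omega-\ell^2\le3\varpi$ and $\varpi\le-\partial_\omega G_\omega\le2\varpi$. Given a $\de$-distance $\rho$, we say that $c$ \emph{covers} $y$ at time $t$ if
\[
|y-c|\le1\qquad\text{and}\qquad\rho(c,t_\omega)\ge G_\omega(|y-c|)^{1/2}\quad\text{for all }\omega\in[0,1].
\]
The covering is \emph{strict} if all these inequalities are strict, which is an open condition.

Thus $y$ lies well inside a ball of radius at least $\sqrt\varpi$ which avoids $X_t$. The square root in $G_\omega$ will absorb the error in \eqref{law}. The delay $\omega$ switches this term off at contacts which recede quickly, where it would destroy a concavity property.

\begin{lem}\label{cover}
Given $C_*$, there is $\beta>0$ such that the following holds for large $K$ and small $\de$. Let $\rho_1,\rho_2$ be $\de$-distances on $[\varpi/2,T]$. Call $(y,t)$ good if $y$ is strictly covered at time $t$ for $\rho_1$ or for $\rho_2$. Assume that $\rho_1$ and $\rho_2$ are periodic with the same periods, or that all $(y,t)$ with $|y|$ large are good. If all points are good at time $\varpi$, then all points are good at all times in $[\varpi,T]$.
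\end{lem}

\begin{proof}
Suppose not, and let $(y,t)$ be a bad point with $t$ minimal. In Steps 1--3, $\rho$ is either of the two functions.

\emph{Step 1: a concavity inequality.} Let $\ell\le1$, let $\omega$ minimize $\rho(c,t_\omega)^2-G_\omega(\ell)$, and suppose that $\rho=\rho(c,t_\omega)>0$ satisfies $\ell^2+\varpi\le\rho^2\le G_\omega(\ell)$. Write $\sigma=\sigma_\omega(\ell)$ and $\chi=\rho/(\ell+\sigma)$. We claim that $\chi>1$, and that the expansions in (D3) satisfy
\begin{equation}\label{conc}
1-\rho M>\frac{|\sigma'|}{1-\chi^{-2}}\qquad\text{on }n^\perp .
\end{equation}
Indeed, $2\ell\sigma+\sigma^2\le\varpi/2$, so $1-\chi^{-2}\ge\varpi/(6(\ell^2+\varpi))$. Since $\ell^2+\varpi\le(\ell+\ell_0)^{3/2}$, the right side of \eqref{conc} is at most $\beta$. It vanishes if $\omega=1$, and then \eqref{conc} is part of (D3). If $\omega<1$, increasing $\omega$ shows that $v\le N_*/\rho<\de^{-2/3}$. Then \eqref{law} gives
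\[
1-\rho M=(1+\rho Q)^{-1}\ge\big(1+C_*(N_*+1)\big)^{-1}>\beta
\]
for small $\beta$.

\emph{Step 2: at most one point covers $y$ at time $t$.} Suppose that $c_0\ne c_1$ both do. For $x\in X_{t_\omega}$, the function $|x-c|^2-|y-c|^2$ is affine in $c$, and it is at least $\varpi$ at $c_0$ and $c_1$. So $\rho(\cdot,t_\omega)\ge\sqrt\de$ on $[c_0,c_1]$, by (D1).

No point of the segment covers $y$ strictly. Hence $\rho(c,t_\omega)^2-G_\omega(|y-c|)$ attains a nonpositive minimum over $[c_0,c_1]\times[0,1]$ at some $(c,\omega)$ with $c$ interior. For this $\omega$ we have $\rho\le4$ on the segment. Since $M<1/\rho$, the function $\rho^2-|y-\cdot|^2$ is concave there, and so it is at least $\varpi$. Thus Step 1 applies at $c$, with $\ell=|y-c|$.

We have $c\ne y$, because $G_\omega'(0)>0$ would produce a concave corner. Let $e=(y-c)/\ell$, let $\gamma$ be the unit direction of the segment, and let $\gamma^T$ be its projection on $n^\perp$. The first order condition is $\chi n\cdot\gamma=e\cdot\gamma$, whence $|\gamma^T|^2\ge1-\chi^{-2}$. The second order condition implies $(1-\rho M)\gamma^T\cdot\gamma^T\le|\sigma'|$. This contradicts \eqref{conc}.

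\emph{Step 3: the covered set near $y$.} By (D2), if $c_m$ covers $y_m\to y$ at times $t_m\uparrow t$, then every limit point of $c_m$ covers $y$ at time $t$. So either no nearby point is covered at slightly earlier times, or there is a unique $c$ covering $y$, and $c_m\to c$. Assume the latter, and let $\ell=|y-c|$.

Let $\psi_\omega$ be the inverse of $G_\omega^{1/2}$. Call $(\omega,x,p)$ a contact if $(x,p,t_\omega)\in\mathcal Y$ and $|x-c|+p=G_\omega(\ell)^{1/2}$. Step 1 applies to each contact, and
\[
\psi_\omega'=\chi,\qquad\psi_\omega''=-\chi(\chi^2-1)m_2,\qquad\text{where }m_2=\frac1\rho\Big(1-\frac{|\sigma'|}{1-\chi^{-2}}\Big).
\]
If $\ell=1$, we add a trivial contact, with $\chi=0$, for the constraint $|y-c|\le1$.

The vectors $\chi n$ form a compact set. If $\ell>0$, its convex hull contains $e=(y-c)/\ell$. Otherwise we could move $c$ in a separating direction and cover $y$ strictly. If $\ell=0$, the hull meets the closed unit ball for the same reason, and so it contains a unit vector $e$, because $\chi>1$. In both cases there are finitely many contacts and weights $\lambda_i>0$ with
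\[
y-c=\ell e,\qquad e=\sum\lambda_i\chi_in_i,\qquad\sum\lambda_i=1 .
\]

If $c+\gamma$ covers $y'$ at time $t-h$, then (D3) gives, for each $i$,
\begin{equation}\label{each}
|y'-c-\gamma|\le\ell-V_ih-\chi_in_i\cdot\gamma+\tfrac12S_i(\gamma)+o(h+|\gamma|^2),
\end{equation}
with $S_i(\gamma)=\psi_{\omega_i}''(n_i\cdot\gamma)^2+\chi_iM_i\gamma\cdot\gamma$ and $V_i=\chi_iv_i$. If $\omega_i>0$, we may instead decrease $\omega_i$ by $N_*h/\varpi$, which keeps $t_{\omega_i}$ fixed. We use the larger of the two speeds so obtained, so that
\begin{equation}\label{speed}
V_i\ge\chi_iv_i,\qquad\text{and}\qquad V_i\ge\frac{N_*}{2(\ell+\sigma_i)}\quad\text{if }\omega_i>0 .
\end{equation}
For the trivial contact, $V_i=0$ and $S_i=0$.

Write $\gamma^\perp$ for the projection on $e^\perp$. We claim that there are $\epsilon_i>0$ and a symmetric $\tilde M_i$ on $e^\perp$, with the same eigenvalues as $\chi_iM_i$ on $n_i^\perp$, such that
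\begin{equation}\label{rot}
S_i(\gamma)\le\tilde M_i\gamma^\perp\cdot\gamma^\perp-\epsilon_i(e\cdot\gamma)^2\qquad\text{if }(\chi_in_i-e)\cdot\gamma=0 .
\end{equation}
For the trivial contact take $\tilde M_i=0$. For the others we drop the index. By \eqref{conc} there is $m_1<m_2$ with $A=m_1-M>0$ on $n^\perp$. On the hyperplane in \eqref{rot} we have $|\gamma^T|^2=|\gamma^\perp|^2+(\chi^2-1)(n\cdot\gamma)^2$. So $J:\gamma^T\mapsto\gamma^\perp$ is a well defined contraction from $n^\perp$ to $e^\perp$, and
\[
S(\gamma)=\chi\big(m_1|\gamma^\perp|^2-A\gamma^T\cdot\gamma^T\big)-\chi(m_2-m_1)(\chi^2-1)(n\cdot\gamma)^2 .
\]
The ordered eigenvalues of $JA^{-1}J^*$ do not exceed those of $A^{-1}$. Hence some $\tilde A$ on $e^\perp$, with the eigenvalues of $A$, satisfies $\tilde A^{-1}\ge JA^{-1}J^*$, or equivalently $J^*\tilde AJ\le A$. Then $\tilde M=\chi(m_1-\tilde A)$ satisfies \eqref{rot}.

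Put $\mathcal M=\sum\lambda_i\tilde M_i$ and $\mathcal V=\sum\lambda_iV_i$. Since $\chi_iM_i<1/(\ell+\sigma_i)$, we have $\mathcal M<1/\ell'$ for $\ell'>\ell$ close to $\ell$. For $y'=y+\xi+\zeta e$ near $y$, with $\xi\perp e$, and for small $\gamma$,
\[
|y'-c-\gamma|\ge\ell+\zeta-e\cdot\gamma+|\xi-\gamma^\perp|^2/(2\ell').
\]
Insert this in \eqref{each}. The numbers $(\chi_in_i-e)\cdot\gamma$ are then bounded above by $O(h+|\zeta|+|\gamma|^2)$. Their weighted mean is zero, so they obey the same bound in absolute value. Hence \eqref{rot} holds up to $o(h+|\zeta|+|\gamma|^2)$.

We now average over $i$. The terms $(\chi_in_i-e)\cdot\gamma$ cancel, and the quadratic part in $\gamma$ is negative definite. Maximizing over $\gamma$ and letting $\ell'\downarrow\ell$, we find that every point near $y$ which is covered at time $t-h$ satisfies
\begin{equation}\label{shape}
\zeta+\mathcal Vh\le\tfrac12\Phi_\ell(\mathcal M)\xi\cdot\xi+o(h+|\zeta|+|\xi|^2).
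\end{equation}

\emph{Step 4: the contradiction.} For $h>0$ the two covered sets fill the space. So Step 3 applies to both $\rho_1$ and $\rho_2$, with data $\ell_j,e_j,\mathcal M_j,\mathcal V_j$, and \eqref{shape} forces
\begin{equation}\label{touch}
e_2=-e_1,\qquad\mathcal V_1+\mathcal V_2\le0,\qquad\Phi_{\ell_1}(\mathcal M_1)+\Phi_{\ell_2}(\mathcal M_2)\ge0 .
\end{equation}
Put
\[
\kappa_j=\frac1{\ell_j+\sigma_0(\ell_j)},\qquad\kappa=\max(\kappa_1,\kappa_2),\qquad C_1=C_*(6N+1),\qquad\varsigma=2C_*\de(C_1\kappa)^{1/2}.
\]
The formula for $\sigma_0$ gives $1/\kappa\ge\beta\ell_0/6$ and $\sigma_0\le\beta\ell_0/2\le3/\kappa$. If $\kappa_j=\kappa$, then $\ell_j+\ell_0\le(1+6/\beta)/\kappa$. So for large $K$,
\begin{equation}\label{K}
6N\kappa<\de^{-2/3},\qquad C_1\kappa\varsigma\le\tfrac12,\qquad\sigma_0(\ell_j)\ge2\varsigma\ \text{ if }\kappa_j=\kappa .
\end{equation}
If $\kappa_j\ge\kappa/4$, let $r_j=1/\kappa_j-\varsigma$. Otherwise $\ell_j\ge1/\kappa$, and we let $r_j=\ell_j-\varsigma$. Then $r_j\ge1/(2\kappa)$ and $r_1+r_2\ge\ell_1+\ell_2$.

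Let $\mathcal F_j$ equal $\Phi_{r_j}$ up to the point where $\Phi_{r_j}=2\kappa$, and follow the tangent line beyond it. This function is convex and increasing. It satisfies $\mathcal F_j(0)=0$, $\mathcal F_j\ge-2\kappa$ and $\mathcal F_j(1/r_j)\le6\kappa$, and its largest slope is $(1+2\kappa r_j)^2$. We claim that each nontrivial contact for $\rho_j$ satisfies
\begin{equation}\label{F}
V_i>\tr\mathcal F_j(\tilde M_i).
\end{equation}
Suppose first that $\kappa_j\ge\kappa/4$ and $\omega_i>0$. Then $\mathcal F_j(x)\le6\kappa+81x_+$ and $\kappa\le4/(\ell_j+\sigma_i)$. So $\mathcal F_j(\tilde M_i)\le105/(\ell_j+\sigma_i)$, and \eqref{speed} gives \eqref{F}.

In all other cases $r_j\le\ell_j+\sigma_i-\varsigma$ and $1/(\ell_j+\sigma_i)\le\kappa$. Thus $\mathcal F_j(\tilde M_i)\le6\kappa$, and we may assume that $V_i\le6N\kappa$. By \eqref{K}, the inequalities \eqref{law} then hold. So the matrix $\hat Q=\chi_iQ_i=\Phi_{\ell_j+\sigma_i}(\chi_iM_i)$ satisfies $|\hat Q|\le C_1\kappa$, and
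\[
V_i>\tr\hat Q-\tfrac12\varsigma|\hat Q|^2\ge\tr\big(\hat Q(1+\varsigma\hat Q)^{-1}\big)=\tr\Phi_{\ell_j+\sigma_i-\varsigma}(\tilde M_i)\ge\tr\mathcal F_j(\tilde M_i).
\]
This proves \eqref{F}. The trivial contact gives equality, and at least one contact is nontrivial. As $\tr\mathcal F_j$ is convex on symmetric matrices, $\mathcal V_j>\tr\mathcal F_j(\mathcal M_j)$.

By \eqref{touch}, the eigenvalues $x_1$ of $\mathcal M_1$ and $x_2$ of $\mathcal M_2$ can be paired so that $\Phi_{\ell_1}(x_1)+\Phi_{\ell_2}(x_2)\ge0$, that is, $x_1+x_2\ge(\ell_1+\ell_2)x_1x_2$. For each pair, $\mathcal F_1(x_1)+\mathcal F_2(x_2)\ge0$. This is clear if both $x_j\ge0$, or if one of the two terms is at least $2\kappa$. Otherwise $\mathcal F_j(x_j)=\Phi_{r_j}(x_j)$ and $x_1x_2\le0$, and it follows from $r_1+r_2\ge\ell_1+\ell_2$. Hence $\mathcal V_1+\mathcal V_2>0$, which contradicts \eqref{touch}.
\end{proof}

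\subsection{Proof of Theorem \ref{main}}\label{s44}

We use the following known result \cite{BSS,BS}; see also \cite{ADM}. Let $\tilde u_0$ be smooth, and periodic or constant near infinity, with $0$ as a regular value. Let $\tilde u$ solve
\begin{equation}\label{AC}
\tilde u_t=\Delta\tilde u+\tilde\e^{-2}(\tilde u-\tilde u^3)\quad\text{in }\R^N\times\R^+,\qquad\tilde u(\cdot,0)=\tilde u_0 .
\end{equation}
Then $\tilde u(y,t)\to1$ as $\tilde\e\downarrow0$ at each point with $t>0$ where the level set solution with data $\tilde u_0$ is positive.

Fix $L=L(\eta)$ as in the proof of Theorem \ref{gen}, and take $M$ and $t_0$ from Lemma \ref{escape}. Let $\rho_1$ be the $\de$-distance of $u$. We take $C_*$ valid also for \eqref{AC} with $\|\tilde u_0\|_{C^2}\le\|u_0-\al\|_{C^2}+1$. We then take $K\ge3L$ large, as in Lemma \ref{cover}.

\emph{Step 1: short times.} Let $u_0(y)\le\al-K_3\varpi$, with $K_3$ large. Take $c$ from \eqref{parab}, and let $R^2=|y-c|^2+K_3\varpi/(2K_0)$. Then $u_0\le\al-M\de$ in $B(c,R)$. By Lemmas \ref{escape} and \ref{ball}, in $B(c,R-C\varpi/R)$ we have $u\le s_2$ for $t\in[t_0,2\varpi]$, and $u<s_1$ for $t\in[\de,2\varpi]$. For large $K_3$ this ball contains $B(y,\varpi)$, and by (D1),
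\[
\rho_1(c,t)^2\ge R^2-C\varpi>|y-c|^2+3\varpi\qquad\text{for }t\in[\varpi/2,\varpi].
\]
So $y$ is strictly covered at time $\varpi$. Moreover, Lemma \ref{local}(iii) gives $u(y,t)\le\al_-+\eta$ for $t\in[t^\e,\varpi]$. Comparison in $(IP)$ gives $|w(\cdot,t)-w(\cdot,0)|\le Ct$, so the theorem holds for $t\le\varpi$.

\emph{Step 2: later times.} Choose $\tilde u_0$ as above, within $\varpi$ of $\al-u_0-(2K_3+1)\varpi$. For $\tilde\e\le\e$, Lemma \ref{distance} applied to \eqref{AC} gives a $\de$-distance $\rho_2$. Every $y$ satisfies $u_0(y)\le\al-K_3\varpi$ or $\tilde u_0(y)\le-K_3\varpi$. By Step 1, applied to $u$ and to $\tilde u$, all points are good at time $\varpi$. By Lemma \ref{cover} they remain good up to time $T$.

Let $t\ge\varpi$ and $w(y,t)<-(2K_3+2)\varpi$. By comparison, the level set solution with data $\tilde u_0$ is positive at $(y,t)$. For small $\tilde\e$ we then have $\tilde u(y,t)>0$, so that $y$ is not covered for $\rho_2$, by (D1). Hence some $c$ covers $y$ for $\rho_1$, and
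\[
\dist(y,X_t)\ge(|y-c|^2+\varpi)^{1/2}-|y-c|\ge\varpi/3 .
\]
In other words,
\begin{equation}\label{end}
u<s_1\quad\text{in }B(y,\varpi/3)\times[t+\theta_0,t+\theta_3].
\end{equation}
Lemma \ref{local}(iii) gives $u(y,t)\le\al_-+\eta$. This proves the theorem on a torus.

\emph{Step 3: the boundary.} We use $T'$ in place of $T$. Suppose first that $u_0<\al$ on $\partial D$. Let $T_1\le T'$ be maximal such that $u\le s_2$ in $\mathcal S\times[0,T_1]$. Step 1 is valid at distance at least $d_0$ from $\partial D$, so $T_1\ge2\varpi$.

By \eqref{collar}, for $t\in[\de,T_1]$ the function $\max(u,\al_-+\e\de/2)$ is constant within $2d_0$ of $\partial D$. Extend it by this constant. Sections \ref{s41} and \ref{s42} apply to the extension, and define $\rho_1$ up to time $T_1-\theta_3$. Every point within $d_0$ of $\R^N\setminus D$ covers itself strictly. So Step 2 applies, and \eqref{end} gives $u<s_1$ on $\mathcal S$ at time $T_1$. Hence $T_1=T'$, and the theorem follows from Steps 1 and 2 and \eqref{collar}.

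Suppose next that $u_0>\al$ on $\partial D$. The first case, applied to $-u$, shows that $u>\al$ within $3d_0$ of $\partial D$ for $t\in[\de,T']$. Extend $u$ continuously outside $D$, with values in $[\al,s_+)$. The balls used in Lemma \ref{distance} then stay away from $\partial D$, so that lemma applies. For fixed small $\tilde\e$, the function $\tilde u$ approaches a spatially constant solution as $|y|\to\infty$, and this solution is close to $-1$ for $t\ge\de$. So distant points are strictly covered for $\rho_2$, and Steps 1 and 2 apply again. \qed

\section{Proof of Theorem \ref{ex}}\label{s5}

Here $\vp(s)=\max(s,2s)$, and we use neither the smoothing nor the dilation. The level sets of $u_0$ are flat, so $w\equiv u_0$.

The convex function $\mathcal E(\xi)=\int_\xi^\infty(r-\xi)e^{-r^2/4}dr$ solves $\mathcal E''=(\mathcal E-\xi\mathcal E')/2$. Define
\[
B(\xi)=\kappa_0\frac{\mathcal E(\xi)}{\mathcal E(-\kappa_0)}\quad(\xi\ge-\kappa_0),\qquad B(\xi)=\kappa_0\frac{\mathcal E(-\xi)}{\mathcal E(\kappa_0)}\quad(\xi\le-\kappa_0),
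\]
with $\kappa_0>0$ so small that $|B'|\le1/3$. Let $z=x_1/\e$, $p=K\e(e^{\mu\tau}-1)$ and $\xi=(z-p)/\sqrt\tau$. Let $\chi$ be a cutoff equal to $1$ near $0$. For $\tau\le\mu^{-1}|\ln\e|$ put
\[
\zeta=u_0(\e z)-\e p+\e\chi(\e z)\sqrt\tau\,B(\xi),\qquad\underline u=Y(\tau,\zeta).
\]
Away from $\xi=-\kappa_0$ we have $B''\ge0$. So for $a\in\{1,2\}$ and large $K$, \eqref{Y} gives
\[
\underline u_\tau-a\underline u_{zz}-f(\underline u)=Y_\zeta\Big(\zeta_\tau-a\zeta_{zz}-a\zeta_z^2\frac{Y_{\zeta\zeta}}{Y_\zeta}\Big)\le Y_\zeta\,\e^2e^{\mu\tau}\big(C-\tfrac23K\mu\big)\le0 .
\]
As $\vp$ is convex, $\underline u$ is a weak sub-solution there.

Near $x_1=0$ we have $\zeta=\e\sqrt\tau(\xi+B(\xi))$, which changes sign exactly at $\xi=-\kappa_0$. At that point $2\zeta_z(+)\ge\frac43\e\ge\zeta_z(-)$, so $\vp(\underline u)_z$ does not jump downwards. Thus $\underline u$ is a weak sub-solution everywhere, with initial value $u_0$.

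By comparison, $u^\e(x,t^\e)\ge0$ for $x_1$ near $0$ with $x_1\ge K\e-\kappa_0\e\sqrt{|\ln\e|/\mu}$. \qed

\begin{thebibliography}{99}\small
\bibitem{ADM} M. Alfaro, J. Droniou and H. Matano, Convergence rate of the Allen--Cahn equation to generalized motion by mean curvature, J. Evol. Equ. 12 (2012), 267--294.
\bibitem{AH} M. Alfaro and D. Hilhorst, Interface dynamics of the porous medium equation with a bistable reaction term, Asymptot. Anal. 76 (2012); arXiv:1107.3543.
\bibitem{AHM} M. Alfaro, D. Hilhorst and H. Matano, The singular limit of the Allen--Cahn equation and the FitzHugh--Nagumo system, J. Differential Equations 245 (2008), 505--565.
\bibitem{ALL} O. Alvarez, J.-M. Lasry and P.-L. Lions, Convex viscosity solutions and state constraints, J. Math. Pures Appl. 76 (1997), 265--288.
\bibitem{An} B. Andrews, Noncollapsing in mean-convex mean curvature flow, Geom. Topol. 16 (2012), 1413--1418.
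\bibitem{ALM} B. Andrews, M. Langford and J. McCoy, Non-collapsing in fully non-linear curvature flows, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 30 (2013), 23--32.
\bibitem{BSS} G. Barles, H. M. Soner and P. E. Souganidis, Front propagation and phase field theory, SIAM J. Control Optim. 31 (1993), 439--469.
\bibitem{BS} G. Barles and P. E. Souganidis, A new approach to front propagation problems: theory and applications, Arch. Rational Mech. Anal. 141 (1998), 237--296.
\bibitem{BC} Ph. B\'enilan and M. G. Crandall, The continuous dependence on $\vp$ of solutions of $u_t-\Delta\vp(u)=0$, Indiana Univ. Math. J. 30 (1981).
\bibitem{BCS} Ph. B\'enilan, M. G. Crandall and P. Sacks, Some $L^1$ existence and dependence results for semilinear elliptic equations under nonlinear boundary conditions, Appl. Math. Optim. 17 (1988), 203--224.
\bibitem{CGG} Y.-G. Chen, Y. Giga and S. Goto, Uniqueness and existence of viscosity solutions of generalized mean curvature flow equations, J. Differential Geom. 33 (1991), 749--786.
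\bibitem{EFHPS} P. El Kettani, T. Funaki, D. Hilhorst, H. Park and S. Sethuraman, Singular limit of an Allen--Cahn equation with nonlinear diffusion, Tunis. J. Math. 4 (2022), 719--754; numbering as in arXiv:2112.13081.
\bibitem{ESS} L. C. Evans, H. M. Soner and P. E. Souganidis, Phase transitions and generalized motion by mean curvature, Comm. Pure Appl. Math. 45 (1992), 1097--1123.
\bibitem{ES} L. C. Evans and J. Spruck, Motion of level sets by mean curvature I, J. Differential Geom. 33 (1991), 635--681.
\bibitem{Fe} E. Feireisl, Front propagation for degenerate parabolic equations, Nonlinear Anal. 35 (1999), 735--746.
\bibitem{FM} P. C. Fife and J. B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, Arch. Rational Mech. Anal. 65 (1977), 335--361.
\bibitem{FLP} R. Folino, L. F. L\'opez R\'ios and R. G. Plaza, Long-time behavior of solutions to the generalized Allen--Cahn model with degenerate diffusivity, arXiv:2012.05971.
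\bibitem{FP} T. Funaki and H. Park, Motion of sharp interface of Allen--Cahn equation with anisotropic nonlinear diffusion, arXiv:2403.01732.
\bibitem{XZ} W. Xu and S. Zhou, Generalised stochastic curvature flow in $d\ge2$, and sharp interface limit for the stochastic Allen--Cahn equation with nonlinear diffusion, arXiv:2608.11695.
\end{thebibliography}

\end{document}
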